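\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Age}{\mathrm{Age}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\RUCB}{\mathrm{RUC}_{b}}
\newcommand{\emb}[2]{\binom{\m{#1}}{\m{#2}}}
\newcommand{\restrict}[2]{#1{\upharpoonright}#2}

\title[Exact Ramsey counterparts to fixed point properties]{Exact Ramsey counterparts to fixed point properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen Van Th\'e showed that fixed point properties of the automorphism group of a Fra\"iss\'e structure are equivalent to exact Ramsey statements, provided that finite colorings are dense in a certain algebra. We prove that this hypothesis always holds for proximal and for strongly proximal flows, and that for any variety of flows it becomes unnecessary once highly proximal extensions are added. On the other hand, it can be dropped for all algebras only when the group is compact or extremely amenable. We also describe the strongly proximal colorings, and show that the Ramsey statement for amenability finitizes, while the one for strong amenability cannot: it is complete coanalytic.
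\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}

By the theorem of Kechris, Pestov and Todorcevic \cite{KPT}, the automorphism group of a Fra\"iss\'e structure is extremely amenable exactly when the structure has the Ramsey property. Nguyen Van Th\'e \cite{NVT} extended this correspondence to other classes of flows. His main theorem expresses the existence of fixed points by an approximate Ramsey property, and by an exact one when finite colorings are dense in the algebra attached to the class. For proximal and strongly proximal flows, which govern strong amenability and amenability, three problems were left open in \cite[Sections 6 and 7]{NVT}: the density of finite colorings, the description of the strongly proximal colorings, and the finitization of the resulting statements. This paper solves them, and determines how far the density hypothesis can be removed in general.

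Our main tool is the notion of highly proximal extension, due to Shoenfeld \cite{Sh} and Auslander--Glasner \cite{AG}. Zucker \cite{Z2} developed it for Polish groups, and observed that maximally highly proximal flows of automorphism groups are zero-dimensional. This covers the universal minimal proximal and strongly proximal flows. The density problem, however, concerns universal ambits, which are not minimal. For discrete groups, Kennedy, Raum and Salomon \cite{KRS} described the two minimal flows just mentioned by means of higher order syndetic sets, and deduced characterizations of amenability and strong amenability. More recently, Krupi\'nski, Lee and Moconja \cite{KLM} built a Ramsey theory for ambits that are assumed to be zero-dimensional from the start.

\subsection{Results}

Throughout, $\m F$ is a Fra\"iss\'e structure (a countable ultrahomogeneous relational structure), $G=\Aut(\m F)$, and $\Age(\m F)$ is the set of finite substructures of $\m F$. The set of embeddings of $\m A$ in $\m B$ is written $\emb BA$. A \emph{flow} is a non-empty compact Hausdorff space with a continuous left action of $G$, and an \emph{ambit} is a flow with a distinguished point whose orbit is dense.

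By an \emph{algebra}, we mean a unital, left-invariant, closed C$^*$-subalgebra $\A$ of the algebra $\RUCB(G)$ of bounded right-uniformly continuous functions. Its Gelfand space is an ambit $(G^\A,1)$, and all ambits arise in this way. The greatest one, $S(G)$, corresponds to $\RUCB(G)$.

A \emph{finite coloring} is a map $\chi:\emb FA\to\mathbb C$ with finite range, where $\m A\in\Age(\m F)$. It is identified with the element $g\mapsto\chi(\restrict{g^{-1}}{A})$ of $\RUCB(G)$. For $b\in\emb FB$, let $\chi_b$ be the coloring $a\mapsto\chi(b\circ a)$ of $\emb BA$. Then $\m F$ has the \emph{Ramsey property} for a set of finite colorings when for every $\chi$ in this set and every $\m B\in\Age(\m F)$, some $\chi_b$ with $b\in\emb FB$ is constant. (In \cite{NVT}, finitely many colorings are handled at once. Inside an algebra this makes no difference, as they can be merged into one.)

Call \emph{variety} a class $\X$ of flows that is closed under products, subflows and factors. The equicontinuous, distal, proximal and strongly proximal flows form varieties \cite{Gl,dV}. For $f\in\RUCB(G)$, let $X_f$ be the pointwise closure of the orbit of $f$ under the right shift $g\bullet f(h)=f(hg)$, and set
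\[\A(\X)=\{f\in\RUCB(G):X_f\in\X\}.\]
This is an algebra, and the ambits in $\X$ are exactly the factors of $(G^{\A(\X)},1)$ \cite[Section 3.3]{NVT}. Here is the result from which we start.

\begin{thm}[Nguyen Van Th\'e \cite{NVT}]\label{thm:NVT}
Let $\A$ be an algebra. TFAE:
\begin{enumerate}
\item[i)] $G^\A$ has a fixed point.
\item[ii)] For every $\e>0$, the Ramsey property holds up to $2\e$ for the finite colorings at distance less than $\e$ from $\A$.
\end{enumerate}
They imply the next two conditions, which are equivalent to each other:
\begin{enumerate}
\item[iii)] Every zero-dimensional factor of $G^\A$ has a fixed point.
\item[iv)] $\m F$ has the Ramsey property for the finite colorings in $\A$.
\end{enumerate}
If finite colorings are dense in $\A$, the four conditions are equivalent. If $\A=\A(\X)$ for a variety $\X$, then i) says that every flow in $\X$ has a fixed point, and iii) says that every zero-dimensional flow in $\X$ has one.
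\end{thm}

The last sentence is proved in \cite{NVT} under slightly weaker closure assumptions, but all the classes to which it is applied there are varieties.

\begin{defn}
A factor map $\pi:Y\to X$ between flows, minimal or not, is \emph{highly proximal} when for every $x\in X$, there is $y\in Y$ such that every neighborhood of $y$ contains a translate of $\pi^{-1}(x)$. For a variety $\X$, let $\X^\sharp$ be the smallest variety that contains $\X$ and is closed under highly proximal extensions.
\end{defn}

Our main result attaches an exact Ramsey statement to every variety.

\begin{thm}\label{thm:main}
Let $\X$ be a variety. TFAE:
\begin{enumerate}
\item[i)] Every flow in $\X$ has a fixed point.
\item[ii)] Every zero-dimensional flow in $\X^\sharp$ has a fixed point.
\item[iii)] $\m F$ has the Ramsey property for the finite colorings in $\A(\X^\sharp)$.
\end{enumerate}
Moreover, if every ambit in $\X$ has a unique minimal subflow, then finite colorings are dense in $\A(\X^\sharp)$.
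\end{thm}

The uniqueness condition holds for the four varieties above, since distal ambits are minimal and proximal flows have only one minimal subflow. The proximal and the strongly proximal varieties also satisfy $\X^\sharp=\X$. Thus, \emph{finite colorings are dense in the proximal algebra and in the strongly proximal algebra of every Fra\"iss\'e structure}.

The correspondence extends to Ramsey degrees. The \emph{$\X$-Ramsey degree} of $\m A$ is the least $t\in\N\cup\{\infty\}$ such that for every finite coloring $\chi\in\A(\X)$ of $\emb FA$ and every $\m B\in\Age(\m F)$, some $\chi_b$ with $b\in\emb FB$ takes at most $t$ values. For the variety of all flows, the next result is due to Zucker \cite{Z1}.

\begin{thm}\label{thm:degrees}
Let $\X$ be a variety with $\X^\sharp=\X$. TFAE:
\begin{enumerate}
\item[i)] Every minimal flow in $\X$ is metrizable.
\item[ii)] Every $\m A\in\Age(\m F)$ has a finite $\X$-Ramsey degree.
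\end{enumerate}
\end{thm}

One would like simply to delete the density hypothesis from Theorem \ref{thm:NVT}, without enlarging the algebra. This is possible only in two trivial situations.

\begin{thm}\label{thm:sharp}
TFAE:
\begin{enumerate}
\item[i)] The four conditions of Theorem \ref{thm:NVT} are equivalent for every algebra $\A$.
\item[ii)] $G$ is compact or extremely amenable.
\end{enumerate}
Moreover, there are an $\omega$-categorical $\m F$ and a variety $\X$ such that these four conditions are not equivalent for $\A(\X)$.
\end{thm}

We now specialize to strong amenability and amenability. In the following definition, the first notion comes from \cite{NVT}. The second one replaces the agreement of two colorings by the agreement of a majority.

\begin{defn}\label{def:prox}
Let $\m A,\m D,\m E\in\Age(\m F)$, let $\m C$ be $\m F$ or a member of $\Age(\m F)$, and let $\chi$ be a finite coloring of $\emb CA$.
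\begin{enumerate}
\item $\chi$ is \emph{$(\m D,\m E)$-proximal} when for all $e_1,e_2\in\emb CE$, there is $d\in\emb ED$ such that $\chi_{e_1\circ d}=\chi_{e_2\circ d}$.
\item $\chi$ is \emph{$(\m D,\m E)$-strongly proximal} when for all $n\geq1$ and $e_1,\dots,e_n\in\emb CE$, not necessarily distinct, there is $d\in\emb ED$ such that more than $n/2$ of the colorings $\chi_{e_1\circ d},\dots,\chi_{e_n\circ d}$ are equal.
\end{enumerate}
A finite coloring of $\emb FA$ is \emph{(strongly) proximal} when for every $\m D$, it is $(\m D,\m E)$-(strongly) proximal for some $\m E$.
\end{defn}

\begin{thm}\label{thm:SA}
TFAE:
\begin{enumerate}
\item[i)] $G$ is strongly amenable, i.e. every proximal flow has a fixed point.
\item[ii)] $\m F$ has the Ramsey property for the proximal colorings.
\item[iii)] For every map $\omega:\Age(\m F)\to\Age(\m F)$ and all $\m A,\m B\in\Age(\m F)$, there is $\m C\in\Age(\m F)$ with the following property: if a $2$-coloring $\chi$ of $\emb CA$ is $(\m D,\omega(\m D))$-proximal for every $\m D$, then $\chi_b$ is constant for some $b\in\emb CB$.
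\end{enumerate}
\end{thm}

\begin{thm}\label{thm:Am}
A finite coloring $\chi$ is strongly proximal iff the flow $X_\chi$ is. Furthermore, TFAE:
\begin{enumerate}
\item[i)] $G$ is amenable.
\item[ii)] $\m F$ has the Ramsey property for the strongly proximal colorings.
\item[iii)] For all $\m A,\m B,\m E\in\Age(\m F)$, there is $\m C\in\Age(\m F)$ with the following property: if a $2$-coloring $\chi$ of $\emb CA$ is $(\m B,\m E)$-strongly proximal, then $\chi_b$ is constant for some $b\in\emb CB$.
\end{enumerate}
\end{thm}

Unlike the convex Ramsey property of Moore \cite{M} and Tsankov, item iii) of Theorem \ref{thm:Am} produces a monochromatic copy, with no error term. It only quantifies over finite objects, whereas item iii) of Theorem \ref{thm:SA} also quantifies over a function. The last result shows that this difference cannot be avoided.

\begin{thm}\label{thm:complete}
In the Polish space of structures on $\N$ with countably many binary relations, the set of Fra\"iss\'e structures with a strongly amenable automorphism group is complete coanalytic. In particular, it is not Borel.
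\end{thm}

A condition that only quantifies over finite substructures, their embeddings and colorings, and rational parameters defines a Borel set. Hence no such condition characterizes strong amenability. This rules out a finitization of the proximal Ramsey property, as well as a finitary analogue of the convex Ramsey property, which was asked for in \cite[Section 7]{NVT}.

Section \ref{section:ext} contains the two constructions on which the paper rests. Theorems \ref{thm:main} and \ref{thm:degrees} are proved in Section \ref{section:var}, and Theorem \ref{thm:sharp} in Section \ref{section:conn}. Section \ref{section:prox} treats proximal flows (Theorems \ref{thm:SA} and \ref{thm:complete}), and Section \ref{section:sprox} treats strongly proximal flows (Theorem \ref{thm:Am}).

\section{Finite colorings and zero-dimensional extensions}\label{section:ext}

We first restate the density problem topologically. The pointwise stabilizers $\Stab(\m A)$ form a basis at the identity of $G$. By compactness, every clopen subset of a flow is invariant under one of them. Therefore, under the identification of $\A$ with $C(G^\A)$, the finite colorings in $\A$ are the continuous functions with finite range. In particular, \emph{finite colorings are dense in $\A$ iff $G^\A$ is zero-dimensional}. This is the case for $S(G)$: given $f\in\RUCB(G)$ and $\e>0$, there is $\m A$ such that $f$ varies by less than $\e$ on each coset $\Stab(\m A)g$, and $f$ can then be rounded to a finite coloring.

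The first construction is known. It is the universal highly proximal extension of \cite{AG}, in the form given to it for automorphism groups in \cite[Sections 3 and 4]{Z2}. We include a proof of what we need.

\begin{prop}\label{prop:cover}
Let $M$ be a minimal flow. Let $\B_{\m A}$ be the complete Boolean algebra of $\Stab(\m A)$-invariant regular open subsets of $M$, and let $\widehat M$ be the Stone space of $\B=\bigcup_{\m A}\B_{\m A}$. Then $\widehat M$ is a minimal zero-dimensional flow, and a highly proximal extension of $M$.
\end{prop}

\begin{proof}
The group $G$ acts on $\B$ with open stabilizers, so it acts continuously on $\widehat M$. Let $N$ be a closed neighborhood of a point $x\in M$. There are $\m A$ and an open $O\ni x$ with $\Stab(\m A)O\subset N$. The interior of the closure of $\Stab(\m A)O$ belongs to $\B$, contains $x$ and lies in $N$. Hence $\B$ is a basis of $M$.

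Let $p\in\widehat M$. The closures of the members of $p$ have a common point $x$. Every $O\in\B$ containing $x$ belongs to $p$, because $x$ is not in the closure of $M\setminus\overline O$. So $x$ is unique, and we call it $\pi(p)$. Writing $[O]$ for the clopen subset of $\widehat M$ given by $O\in\B$, we have
\[\pi^{-1}(O)\subset[O]\subset\pi^{-1}(\overline O).\]
It follows that the equivariant map $\pi$ is continuous. As $M$ is minimal, the first inclusion shows that every fiber of $\pi$ can be translated into every non-empty $[O]$. Thus $\widehat M$ is minimal and $\pi$ is highly proximal.
\end{proof}

The second construction leaves a subflow untouched, and disconnects the rest of the ambit as much as possible.

\begin{prop}\label{prop:blow}
Let $(X,x)$ be an ambit and $Z$ a subflow of $X$. There are an ambit $(Y,y)$ and a factor map $\pi:(Y,y)\to(X,x)$ such that $\pi$ is injective on $\pi^{-1}(Z)$, and $Y\setminus\pi^{-1}(Z)$ is equivariantly homeomorphic to an invariant open subset of $S(G)$.
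\end{prop}

\begin{proof}
Let $\sigma:(S(G),1)\to(X,x)$ be the factor map. Declare $p\sim q$ when $p=q$ or $\sigma(p)=\sigma(q)\in Z$. This is a closed invariant equivalence relation, so $Y=S(G)/{\sim}$ is an ambit. The map $\pi$ induced by $\sigma$ is injective on $\pi^{-1}(Z)$. The open set $S(G)\setminus\sigma^{-1}(Z)$ is a union of one-point classes, so the quotient map sends it homeomorphically onto $Y\setminus\pi^{-1}(Z)$.
\end{proof}

Two properties of highly proximal maps follow at once from the definition. Two points in the same fiber are proximal, and the fiber over a fixed point is a single point.

\section{Ramsey properties and fixed points in varieties of flows}\label{section:var}

In this section we prove Theorems \ref{thm:main} and \ref{thm:degrees}. If $x$ is a point of a flow $X$ and $p\in S(G)$, we write $px$ for the image of $p$ under the $G$-map $S(G)\to X$ that sends $1$ to $x$. This operation commutes with $G$-maps. We will use repeatedly that a minimal subflow of a factor of $X$ is the image of a minimal subflow of $X$.

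\subsection{Density of finite colorings and fixed points}

\begin{prop}\label{prop:unique}
Let $\X$ be a variety in which every ambit has a unique minimal subflow. Then the same holds in $\X^\sharp$.
\end{prop}

\begin{proof}
Let $\sigma:S(G)\to G^{\A(\X)}$ be the factor map, and let $R$ be the flow of all pairs $(p,q)$ with $\sigma(p)=\sigma(q)$. Let $\mathcal Y$ be the class of flows $Y$ such that $py=qy$ for every $y\in Y$ and every $(p,q)$ lying in a minimal subflow of $R$. Being defined by identities, $\mathcal Y$ is a variety. It contains $\X$, because for $y\in Y\in\X$, the map $p\mapsto py$ factors through $\sigma$.

Let $Y\to X$ be highly proximal with $X\in\mathcal Y$. Let $y\in Y$, and let $N$ be a minimal subflow of $R$. Then $\{(py,qy):(p,q)\in N\}$ is a minimal subflow of $Y^2$. Each of its pairs lies in one fiber, and is therefore proximal. So this subflow meets the diagonal, and by minimality it is contained in it. Hence $Y\in\mathcal Y$, and consequently $\X^\sharp\subset\mathcal Y$.

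Finally, let $(Y,y)$ be an ambit in $\mathcal Y$. Any two minimal subflows of $Y$ can be written $L_1y$ and $L_2y$, where $L_1,L_2$ are minimal subflows of $S(G)$. Since $G^{\A(\X)}$ has only one minimal subflow, $\sigma(L_1)=\sigma(L_2)$. So $R\cap(L_1\times L_2)$ is non-empty, and contains a minimal subflow. For $(p,q)$ in the latter, $py=qy$. Thus $L_1y$ and $L_2y$ meet, and are equal.
\end{proof}

\begin{prop}\label{prop:dense}
Let $\X$ be a variety with $\X^\sharp=\X$, and assume that $U=G^{\A(\X)}$ has a unique minimal subflow $M$. Then $U$ is zero-dimensional.
\end{prop}

\begin{proof}
We first show that $M$ is zero-dimensional. For $q\in U$, the ambit $(\overline{Gq},q)$ is in $\X$, so there is a unique $G$-map $\rho_q:U\to U$ with $\rho_q(1)=q$. By uniqueness, $\rho_r\circ\rho_q=\rho_{\rho_r(q)}$. Hence $p*q=\rho_q(p)$ is an associative operation, continuous in $p$, for which $M$ is a compact subsemigroup. By the Ellis--Numakura lemma, there is $m\in M$ with $m*m=m$. The map $\rho_m$ fixes $m$, so it is the identity on $M$.

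Let $\widehat m\in\widehat M$ lie over $m$. By Proposition \ref{prop:cover}, $(\widehat M,\widehat m)$ is an ambit in $\X$, so there is a $G$-map $\theta:U\to\widehat M$ with $\theta(1)=\widehat m$. Its composition with $\widehat M\to M$ is $\rho_m$. Therefore $\theta$ embeds $M$ in $\widehat M$, and $M$ is zero-dimensional.

Next, apply Proposition \ref{prop:blow} to $(U,1)$ and $M$. We claim that the resulting map $\pi:Y\to U$ is highly proximal. Let $y$ be the only point over $m$. By compactness, every neighborhood of $y$ contains $\pi^{-1}(O)$ for some neighborhood $O$ of $m$. Since $M$ is the only minimal subflow, every orbit closure in $U$ contains $m$, so every orbit meets $O$. This proves the claim.

It follows that $Y\in\X$, so that $Y$ is also a factor of $U$ as an ambit. Hence $\pi$ is an isomorphism, and $U\setminus M$ is homeomorphic to an open subset of $S(G)$. Each point of $U\setminus M$ then has a basis of compact open neighborhoods, and these are clopen in $U$. A connected subset of $U$ with at least two points would thus lie in $M$, which is impossible. So the compact space $U$ is totally disconnected, hence zero-dimensional.
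\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$i)\Rightarrow ii)$: Let $\mathcal T$ be the class of flows all of whose minimal subflows are points. It is a variety. It is closed under highly proximal extensions, because those have one-point fibers over fixed points. As $\X$ is closed under subflows, i) gives $\X\subset\mathcal T$. So $\X^\sharp\subset\mathcal T$.

$ii)\Rightarrow i)$: Let $M$ be a minimal subflow of a flow in $\X$. Then $\widehat M$ is a zero-dimensional flow in $\X^\sharp$. It has a fixed point, hence so does $M$.

The equivalence $ii)\Leftrightarrow iii)$ is Theorem \ref{thm:NVT} for the variety $\X^\sharp$. The last assertion follows from Proposition \ref{prop:unique}, and from Proposition \ref{prop:dense} applied to $\X^\sharp$.
\end{proof}

\subsection{Ramsey degrees and metrizability}

\begin{prop}\label{prop:colors}
Let $M$ be a minimal flow in a variety $\X$, and let $\phi:M\to\{1,\dots,n\}$ be continuous, onto and $\Stab(\m A)$-invariant. There are an $n$-coloring $\chi\in\A(\X)$ of $\emb FA$ and $\m B\in\Age(\m F)$ such that $\chi_b$ takes $n$ values for every $b\in\emb FB$.
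\end{prop}

\begin{proof}
Fix $m\in M$ and set $\chi(g)=\phi(gm)$. This is a coloring of $\emb FA$. It belongs to $\A(\X)$ because $x\mapsto(g\mapsto\phi(gx))$ is a factor map from $M$ onto $X_\chi$. By minimality and compactness, there is a finite $H\subset G$ such that $\phi$ takes $n$ values on $Hx$ for every $x\in M$. Let $B=\bigcup_{h\in H}h^{-1}(A)$. Every $b\in\emb FB$ is of the form $\restrict{g^{-1}}{B}$, and then $\chi_b(\restrict{h^{-1}}{A})=\phi(hgm)$ for $h\in H$.
\end{proof}

Applying this to $\widehat M$, where $M$ is a minimal subflow of a flow without fixed point, we get:

\begin{prop}\label{prop:two}
Let $\X=\X^\sharp$ be a variety containing a flow without fixed point. For every large enough $\m A\in\Age(\m F)$, there are a $2$-coloring $\chi\in\A(\X)$ of $\emb FA$ and $\m B\in\Age(\m F)$ such that no $\chi_b$ with $b\in\emb FB$ is constant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:degrees}]
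Let $M$ be a minimal subflow of $U=G^{\A(\X)}$. Every minimal flow in $\X$ is a factor of $U$, hence of $M$. This applies in particular to $\widehat M$. So i) is equivalent to the metrizability of $\widehat M$, that is, to the countability of the algebra $\B$ of Proposition \ref{prop:cover}.

$ii)\Rightarrow i)$: By Proposition \ref{prop:colors} applied to $\widehat M$, a partition of unity in $\B_{\m A}$ into $n$ non-zero elements forces the degree of $\m A$ to be at least $n$. So each $\B_{\m A}$ is finite, and $\B$ is countable.

$i)\Rightarrow ii)$: A countable complete Boolean algebra is finite, so $\B_{\m A}$ has a finite number $t$ of atoms. Let $\chi\in\A(\X)$ be a finite coloring of $\emb FA$, and let $\phi$ be the corresponding function on $U$. It is locally constant and $\Stab(\m A)$-invariant, so it takes at most $t$ values on $M$. Given $\m B$, choose a finite $H\subset G$ with $\emb BA=\{\restrict{h^{-1}}{A}:h\in H\}$. Fix $m\in M$, and choose $g\in G$ with $g\cdot1$ so close to $m$ that $\phi(hg\cdot 1)=\phi(hm)$ for all $h\in H$. For $b=\restrict{g^{-1}}{B}$, the coloring $\chi_b$ takes its values in $\phi(M)$.
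\end{proof}

\subsection{Remarks}

The uniqueness condition in the last part of Theorem \ref{thm:main} cannot be omitted. Take $G=\Z$ and $f(n)=\sin\log(1+|n|)$, extended continuously to $S(G)=\beta\Z$. Let $K$ be the union of the minimal subflows of $\beta\Z$. Let $\X$ be the variety defined by the identities $px=qx$, for $p,q\in K$ with $f(p)=f(q)$. Since $f$ is translation invariant on $K$, the points $px$ with $p\in K$ are fixed in any flow of $\X$. It follows that $\X^\sharp=\X$.

The flow $X_f$ consists of the translates of $f$ and of the constants in $[-1,1]$. Each $p\in K$ sends all translates of $f$ to the constant $f(p)$, so $X_f\in\X$. The fixed points of $G^{\A(\X)}$ are the points $p1$ with $p\in K$, and the factor map onto $X_f$ sends them bijectively onto the constants. They therefore form an arc, and finite colorings are not dense in $\A(\X)$.

\section{Connected flows and the failure of the exact correspondence}\label{section:conn}

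If an ambit has a connected subflow, all of its zero-dimensional factors have a fixed point. To prove Theorem \ref{thm:sharp}, we produce such ambits without fixed points.

\begin{prop}\label{prop:join}
If $G$ is neither compact nor extremely amenable, there is an ambit that has a connected subflow and no fixed point.
\end{prop}

\begin{proof}
Since $G$ is not compact, it has an infinite orbit on $\m F$, so $\Omega=\emb FA$ is infinite for all large enough $\m A$. The group acts transitively on $\Omega$, and on functions on $\Omega$ by $(g\cdot x)(a)=x(g^{-1}\circ a)$. Apply Proposition \ref{prop:two} to the variety of all flows. For large enough $\m A$, the orbit closure of the resulting coloring is a subflow $X\subset\{-1,1\}^\Omega$ that contains no constant function.

In the flow $W=([-1,1]^2)^\Omega$, consider the subflow
\[Z=\{((1-t)x,\,tx'):x,x'\in X,\ t\in[0,1]\}.\]
It is the union of the segments joining each $(x,0)$ to each $(0,x')$, so it is connected. A fixed point of $Z$ would be a constant function. This would make $x$ constant if $t<1$, and $x'$ constant if $t>0$. So $Z$ has no fixed point.

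By Neumann's separation lemma \cite{N}, for any finite subsets $P,Q$ of the infinite orbit $\Omega$, there is $g\in G$ with $gP\cap Q=\emptyset$. Hence $W$ is topologically transitive. Being compact and metrizable, it has a point $w$ with dense orbit. Apply Proposition \ref{prop:blow} to $(W,w)$ and $Z$. The resulting ambit is the union of a copy of $Z$ and of a copy of an invariant subset of $S(G)$. Neither contains a fixed point, since $G$ is not extremely amenable.
\end{proof}

\begin{prop}\label{prop:circle}
Let $\m F$ be $\mathbb Q/\Z$ with its cyclic order. There is a variety $\X$ that contains a flow without fixed point, and in which every zero-dimensional flow has a fixed point.
\end{prop}

\begin{proof}
Every $g\in G$ extends to a homeomorphism of $\mathbb T=\mathbb R/\Z$. An automorphism that fixes all multiples of $1/n$ moves each point by at most $1/n$, so $\mathbb T$ is a flow. Every proper closed arc can be translated into every non-empty open set. Hence $\mathbb T$ is minimal and proximal.

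Let $\X$ be the variety of factors of subflows of powers of $\mathbb T$. By proximality, the diagonal is the only minimal subflow of $\mathbb T^2$, and so of any power of $\mathbb T$. All minimal flows in $\X$ are therefore factors of $\mathbb T$, and are connected. In a zero-dimensional flow, they are points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $G$ is extremely amenable, the four conditions always hold. If $G$ is compact, it is profinite, and every ambit is a quotient $G/H$ by a closed subgroup. Such a quotient is zero-dimensional, so finite colorings are dense in every algebra. In all other cases, the algebra of the ambit from Proposition \ref{prop:join} satisfies item iii) of Theorem \ref{thm:NVT}, but not item i). The last assertion is Proposition \ref{prop:circle}.
\end{proof}

\section{Proximal flows and strong amenability}\label{section:prox}

In this section, we apply Theorem \ref{thm:main} to proximal flows, and then show that the outcome cannot be finitized.

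\subsection{The proximal Ramsey property}

Recall that a flow $X$ is strongly proximal iff every orbit closure in the space $\Prob(X)$ of Radon probability measures contains a Dirac mass \cite[Chapter III]{Gl}.

\begin{prop}\label{prop:closed}
The varieties of proximal flows and of strongly proximal flows are closed under highly proximal extensions. Finite colorings are dense in both of the corresponding algebras.
\end{prop}

\begin{proof}
Let $\pi:Y\to X$ be highly proximal. If $X$ is proximal, the orbit closure of any pair in $Y^2$ contains a pair lying in one fiber, and hence a point of the diagonal. If $X$ is strongly proximal, the orbit closure of any $\mu\in\Prob(Y)$ contains a measure whose image in $X$ is a Dirac mass. This measure is carried by one fiber, so suitable translates of it converge to a Dirac mass. The second assertion now follows from Theorem \ref{thm:main}.
\end{proof}

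\begin{proof}[Proof of Theorem \ref{thm:SA}]
A finite coloring $\chi$ is proximal iff $X_\chi$ is a proximal flow \cite[Section 6.2]{NVT}. So $i)\Leftrightarrow ii)$ follows from Theorem \ref{thm:main} and Proposition \ref{prop:closed}.

$ii)\Rightarrow iii)$: Suppose that iii) fails for $\omega,\m A,\m B$. Write $\m F$ as an increasing union of finite substructures $\m C_j$, and let $\chi^j$ be a $2$-coloring of $\binom{\m C_j}{\m A}$ witnessing the failure. A subsequence converges pointwise to a coloring $\chi$ of $\emb FA$. On each finite substructure, $\chi$ agrees with some $\chi^j$. So $\chi$ is $(\m D,\omega(\m D))$-proximal for every $\m D$, and no $\chi_b$ with $b\in\emb FB$ is constant. Thus ii) fails.

$iii)\Rightarrow i)$: If i) fails, Proposition \ref{prop:two} gives a proximal $2$-coloring $\chi$ of some $\emb FA$, and $\m B$ such that no $\chi_b$ with $b\in\emb FB$ is constant. Choose $\omega$ so that $\chi$ is $(\m D,\omega(\m D))$-proximal for every $\m D$. The restrictions of $\chi$ show that no $\m C$ satisfies iii).
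\end{proof}

\subsection{Impossibility of a finitization}

A non-trivial group is \emph{ICC} when every element other than the identity has an infinite conjugacy class. We will use the following result.

\begin{thm}[Frisch--Tamuz--Vahidi Ferdowsi \cite{FTV}]\label{thm:FTV}
A countable discrete group is strongly amenable iff it has no ICC quotient.
\end{thm}

Given a graph $\Gamma$ on $\N$, let $R_\Gamma$ be the quotient of the ring $\mathbb F_2[x_n:n\in\N]$ by the relations $x_n^2=0$ for all $n$, and $x_mx_n=0$ for non-adjacent $m,n$. The monomials indexed by the finite cliques of $\Gamma$, including the empty one, form a basis of $R_\Gamma$. Let $V=\bigoplus_\N\Z/2\Z$, with generators $v_n$. Since $(1+x_n)^2=1$, we may let $v_n$ act on the additive group of $R_\Gamma$ as multiplication by $1+x_n$. Set $G_\Gamma=R_\Gamma\rtimes V$. In this group, the commutator of $v_n$ and $r\in R_\Gamma$ is $x_nr$.

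\begin{prop}\label{prop:clique}
The discrete group $G_\Gamma$ is strongly amenable iff $\Gamma$ has no infinite clique.
\end{prop}

\begin{proof}
Assume that $\Gamma$ has no infinite clique, and let $N$ be a proper normal subgroup of $G_\Gamma$. We show that $G_\Gamma/N$ has a non-trivial center, so that it is not ICC. If $R_\Gamma\subset N$, the quotient is abelian. Otherwise, pick $r\in R_\Gamma\setminus N$, and choose $n_1,n_2,\dots$ with $x_{n_k}\cdots x_{n_1}r\notin N$ for as long as this is possible. These products are non-zero, so the $n_i$ are distinct and pairwise adjacent. Hence the process stops. It ends with some $r'\in R_\Gamma\setminus N$ such that $x_nr'\in N$ for every $n$, and $r'$ is central modulo $N$.

Assume now that $I$ is an infinite clique, and let $V_I$ be generated by the $v_n$ with $n\in I$. The ring $\mathbb F_2[x_n:n\in I]/(x_n^2:n\in I)$ is the group algebra $\mathbb F_2[V_I]$, via $v_n=1+x_n$. Killing $x_n$ and $v_n$ for $n\notin I$ therefore maps $G_\Gamma$ onto $\mathbb F_2[V_I]\rtimes V_I$. This group is ICC. Indeed, a non-zero $r\in\mathbb F_2[V_I]$ has finite support, so it has infinitely many translates under $V_I$. An element $(r,v)$ with $v\neq1$ is conjugate to $(r+(1+v)s,v)$ for every $s\in\mathbb F_2[V_I]$, and there are infinitely many such elements.

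In both cases, Theorem \ref{thm:FTV} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Code finite substructures by finite subsets of $\N$. That a given map between two finite sets is an embedding is a closed condition on $\m F$. Ultrahomogeneity amounts to the one-point extension property for finite partial isomorphisms, so it is a Borel condition. Item iii) of Theorem \ref{thm:SA} is a universal quantifier over $\omega$ followed by a Borel condition on $(\m F,\omega)$. Hence our set is coanalytic.

The well-founded trees on $\N$ form a complete coanalytic set \cite[Theorem 27.1]{K}. Identify $\N^{<\N}$ with $\N$. To a tree $T$, associate the graph $\Gamma$ in which two distinct sequences are adjacent when they are comparable and both belong to $T$. Then $T$ is well-founded iff $\Gamma$ has no infinite clique.

An element of $G_\Gamma$ is coded by a finite set of finite cliques together with a finite subset of $\N$. Listing the valid codes in a fixed order gives an enumeration $(g_n)_{n\in\N}$ of $G_\Gamma$ whose multiplication table depends continuously on $T$. Let $\m F_T$ be the structure on $\N$ with the relations $E_n=\{(i,j):g_j=g_ig_n\}$. Every partial isomorphism of $\m F_T$ is the restriction of a left translation. So $\m F_T$ is a Fra\"iss\'e structure, and $\Aut(\m F_T)$ is $G_\Gamma$ with the discrete topology. By Proposition \ref{prop:clique}, the continuous map $T\mapsto\m F_T$ is the required reduction.
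\end{proof}

\subsection{Remarks}

The equivalence $i)\Leftrightarrow ii)$ of Theorem \ref{thm:SA} does not need the full density statement. It can also be obtained by combining \cite{NVT} with the observation from \cite{Z2} recalled in the introduction.

By Theorem \ref{thm:degrees}, the universal minimal proximal flow of $G$ is metrizable iff all Ramsey degrees for proximal colorings are finite. The question of its metrizability is raised in \cite[Section 6.3]{NVT}, and a characterization in terms of subgroups was given by Bal \cite{B}.

The structures $\m F_T$ are not $\omega$-categorical. We do not know whether strong amenability admits a finitization among $\omega$-categorical structures.

\section{Strongly proximal flows and majority colorings}\label{section:sprox}

It remains to prove Theorem \ref{thm:Am}. Let $\chi$ be a finite coloring of $\emb FA$. We view $X_\chi$ as a compact metrizable space of colorings of $\emb FA$, with the action $(g\cdot x)(a)=x(g^{-1}\circ a)$. By ultrahomogeneity, the restrictions of the points of $X_\chi$ to $\emb EA$ form the finite set
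\[P_{\m E}=\Big\{\chi_e:e\in\emb FE\Big\}.\]
Every $\mu\in\Prob(X_\chi)$ thus induces a probability vector on $P_{\m E}$. The rational probability vectors on $P_{\m E}$ are exactly the empirical distributions of finite sequences $\chi_{e_1},\dots,\chi_{e_n}$. Call \emph{$\m D$-cylinder} the set of all points of $X_\chi$ with a given restriction to $\emb DA$.

The next proposition should be compared with the description of strong proximality for discrete groups in \cite{KRS}, and with the local criterion of Bouziad and Troallic \cite{BT}.

\begin{prop}\label{prop:majority}
The coloring $\chi$ is strongly proximal iff the flow $X_\chi$ is.
\end{prop}

\begin{proof}
Assume that $X_\chi$ is strongly proximal, and fix $\m D$. The set $O$ of measures that give mass more than $1/2$ to some $\m D$-cylinder is open and contains the Dirac masses, so it meets every orbit. By compactness, there is a finite $H\subset G$ such that $H\mu$ meets $O$ for every $\mu$. Let $E=\bigcup_{h\in H}h^{-1}(D)$.

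Given $e_1,\dots,e_n\in\emb FE$, extend each $e_i$ to $g_i\in G$, and let $\mu$ be the average of the Dirac masses at the points $g_i^{-1}\cdot\chi$. Choose $h\in H$ with $h\mu\in O$, and set $d=\restrict{h^{-1}}{D}$. The restriction of $hg_i^{-1}\cdot\chi$ to $\emb DA$ is $\chi_{e_i\circ d}$. So more than $n/2$ of these colorings are equal.

Conversely, assume that $\chi$ is strongly proximal. Taking $n=2$ shows that $\chi$ is proximal, and hence so is $X_\chi$. We claim that every orbit closure in $\Prob(X_\chi)$ contains a measure with an atom of mass at least $1/2$.

Fix $\mu$ and $\m D$, and let $\m E$ be such that $\chi$ is $(\m D,\m E)$-strongly proximal. For every rational probability vector $\lambda$ on $P_{\m E}$, there are $d\in\emb ED$ and $\xi\in P_{\m D}$ with
\[\lambda(\{\eta\in P_{\m E}:\eta_d=\xi\})\geq1/2.\]
There are finitely many pairs $(d,\xi)$, so this holds for all probability vectors, and in particular for the one induced by $\mu$. If $g^{-1}$ extends $d$, then $g\mu$ gives mass at least $1/2$ to a $\m D$-cylinder.

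Do this for an increasing sequence $(\m D_j)_j$ with union $\m F$. We obtain $g_j\in G$ and $\m D_j$-cylinders $C_j$ with $g_j\mu(C_j)\geq1/2$. Pick $x_j\in C_j$, and pass to a subsequence so that $x_j\to x$ and $g_j\mu\to\nu$. Every cylinder containing $x$ contains $C_j$ for large $j$, so it has $\nu$-measure at least $1/2$. Hence $\nu(\{x\})\geq1/2$, which proves the claim.

Now suppose that $\overline{G\mu}$ contains $s\delta_x+(1-s)\nu$, where $0<s<1$ and $\nu\in\Prob(X_\chi)$. Applying the claim to $\nu$ and passing to a limit, we find in $\overline{G\mu}$ a measure of the form
\[s\delta_{x'}+\tfrac{1-s}{2}\,\delta_{y}+\tfrac{1-s}{2}\,\nu'.\]
As $x'$ and $y$ are proximal, a further limit has an atom of mass at least $(1+s)/2$. So $\overline{G\mu}$ contains measures with atoms of mass arbitrarily close to $1$. By compactness, it contains a Dirac mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Am}]
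The first assertion is Proposition \ref{prop:majority}. The group $G$ is amenable iff every flow has an invariant probability measure, iff every strongly proximal flow has a fixed point \cite[Chapter III]{Gl}. So $i)\Leftrightarrow ii)$ follows from Theorem \ref{thm:main} and Propositions \ref{prop:closed} and \ref{prop:majority}.

$iii)\Rightarrow i)$: If i) fails, Proposition \ref{prop:two} gives a strongly proximal $2$-coloring $\chi$ of some $\emb FA$, and $\m B$ such that no $\chi_b$ with $b\in\emb FB$ is constant. Choose $\m E$ so that $\chi$ is $(\m B,\m E)$-strongly proximal. The restrictions of $\chi$ show that no $\m C$ satisfies iii).

$i)\Rightarrow iii)$: Suppose that iii) fails for $\m A,\m B,\m E$. As in the proof of Theorem \ref{thm:SA}, a pointwise limit gives a $(\m B,\m E)$-strongly proximal $\chi:\emb FA\to\{0,1\}$ such that no $\chi_b$ with $b\in\emb FB$ is constant. An invariant measure on $X_\chi$ induces a probability vector $\lambda$ on $P_{\m E}$ for which $\lambda(\{\eta:\eta(a)=1\})$ does not depend on $a\in\emb EA$. The vectors with this property form a non-empty polytope defined over $\mathbb Q$, so one of them is rational.

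Hence there are $e_1,\dots,e_n\in\emb FE$ such that the number $k$ of indices $i$ with $\chi_{e_i}(a)=1$ does not depend on $a\in\emb EA$. Choose $d\in\emb EB$ and a coloring $\xi$ that equals more than $n/2$ of the $\chi_{e_i\circ d}$. For every $a\in\emb BA$, we have $\xi(a)=1$ iff $k>n/2$. So $\xi$ is constant. Since $\xi=\chi_{e_i\circ d}$ for some $i$, this is a contradiction.
\end{proof}

The strict majority in Definition \ref{def:prox} cannot be relaxed. With ``at least $n/2$'', the injective coloring of the points of a two-element set would qualify, and the Ramsey property would fail for the amenable group $\Z/2\Z$.

\end{document}
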